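\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\inv}{^{-1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fr}{\mathrm{Fr}}

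\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Bessel functions of finite reductive groups]{Bessel Functions and a Converse Theorem for Finite Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible generic representation of a connected reductive group over a finite field. We prove that on every Bruhat cell of its support, the Bessel function of $\pi$ is the trace function of a pure lisse sheaf, and we compute the rank of this sheaf and the eigenvalues of its tame monodromy. This gives a Weil bound, with the optimal constant, for all values of all Bessel functions. We deduce converse theorems which include the exceptional groups and which, for split $\SO_{2l}$, separate a representation from its outer conjugate.
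\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over a finite field $k=\mathbb{F}_q$. A converse theorem recovers an irreducible generic representation $\pi$ of $G(k)$ from a family of twisted invariants. For cuspidal $\pi$, such theorems are due to Nien (\cite{Ni14}, $\GL_n$), Liu and Zhang (\cite{LZa}, symplectic, odd orthogonal and unitary groups; \cite{LZb}, $G_2$), Hazeltine and Liu (\cite{HL}, split $\SO_{2l}$), and Hazeltine (\cite{Haz}, quasi-split $\SO_{2l}$). In the even orthogonal case the twisted gamma factors determine $\pi$ only up to the outer automorphism $c$.

All of these proofs rest on the normalized Bessel function $\B_{\pi,\psi}$, the matrix coefficient of a Whittaker vector. The gamma factors are transforms of its restrictions to Bruhat cells, and one compares two Bessel functions cell by cell without determining either of them. What is known in general is the support. It is indexed by the Frobenius-stable subsets $I$ of the set $\Delta$ of simple roots. The double cosets belonging to $I$ are represented by the rational points of a variety $C_I$, a translate of the center $Z_I$ of the Levi subgroup attached to $I$. The following question goes back to the work of S.~I.~Gelfand \cite{Ge70}.

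\begin{ques}\label{question}
What are the values of $\B_{\pi,\psi}$ on $C_I(k)$, how large can they be, and how do they encode $\pi$?
\end{ques}

For $\GL_2$ the values are Kloosterman sums, and Weil's bound applies. For $\GL_n$, the set $C_I$ consists of anti-diagonal block scalar matrices. Curtis and Shinoda \cite{CS04} treated two blocks of sizes $1$ and $n-1$. Zelingher \cite{Ze23} treated two blocks of any sizes by means of exterior powers of Kloosterman sheaves, and raised the problem of more blocks and of other groups. For the open cell of $\GL_n$ and principal series there is a recursive formula of Qu \cite{Qu22}. Recently Cass, Gu and Zelingher \cite{CGZ} wrote the Bessel function of a generic principal series representation as an exponential sum on a geometric crystal \cite{BK07}. When $I$ is the complement of a minuscule node, they identified this sum, following Lam and Templier \cite{LT24}, with the trace function of a Kloosterman sheaf of Heinloth, Ng\^o and Yun \cite{HNY}. They leave open the non-minuscule cells and the representations outside the principal series. The groups $G_2$, $F_4$ and $E_8$ have no minuscule node. We refer to the introduction of \cite{CGZ} for earlier computations in small rank.

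In this paper we treat every group, every generic representation and every cell. Let $W$ be the absolute Weyl group, $W_I$ its parabolic subgroup, and $d_I=\dim G/P_I$. Deligne--Lusztig theory attaches to $\pi$ a $W$-orbit of elements $s$ of the dual torus, called its parameter. It also gives a generic representation $\pi_m$ of $G(k_m)$ for each extension $k_m/k$ of degree $m$, with $\pi_1=\pi$ (see Section \ref{groups}). We call a cocharacter $\lambda$ \emph{$I$-negative} if $\langle\alpha,\lambda\rangle=0$ for $\alpha\in I$ and $\langle\alpha,\lambda\rangle<0$ for $\alpha\in\Delta\setminus I$.

\begin{thm}[Theorems \ref{purity} and \ref{monodromy}]\label{main}
Let $\pi$ be an irreducible $\psi$-generic representation of $G(k)$ with parameter $s$, and let $I\subseteq\Delta$ be Frobenius-stable. There is a lisse $\Ql$-sheaf $\cK_{\pi,I}$ on $C_I$ with the following properties.
\begin{enumerate}
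\item For all $m\geq1$ and $n\in C_I(k_m)$,
$$\B_{\pi_m,\psi}(n)=(-1)^{d_I}q^{-md_I}\tr(\Fr_{k_m,n},\cK_{\pi,I}).$$
\item $\cK_{\pi,I}$ is pure of weight $d_I$ and has rank $|W/W_I|$.
\item If $\lambda$ is $I$-negative and $n\in C_I(\bar k)$, then the pullback of $\cK_{\pi,I}$ along $a\mapsto n\lambda(a)$ is tame at $a=0$. The eigenvalues of its monodromy there, counted with multiplicity, are the numbers $\mu(s)$ for $\mu\in W\lambda$.
\end{enumerate}
\end{thm}

There is no hypothesis on $q$, on the characteristic, or on the center of $G$.

\begin{cor}[The Weil bound for Bessel functions]\label{weil}
For all $n\in C_I(k)$,
$$|\B_{\pi,\psi}(n)|\leq |W/W_I|\,q^{-d_I/2}.$$
The constant is optimal: $\limsup_{m\to\infty}q^{md_I/2}|\B_{\pi_m,\psi}(n)|=|W/W_I|$ for every $\pi$ and $n$.
\end{cor}

For example, for $\GL_n$ and blocks of sizes $n_1,\dots,n_t$ the bound is $\frac{n!}{n_1!\cdots n_t!}\,q^{-\frac12\sum_{i<j}n_in_j}$. The case $t=2$ follows from \cite{Ze23}.

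Part (3) of Theorem \ref{main} leads to a converse theorem. Write $C_I=n_IZ_I$, and for a character $\chi$ of $Z_I(k_m)$ put
\begin{equation}\label{gamma}
\gamma_I(\pi\times\chi,\psi)=\sum_{z\in Z_I(k_m)}\B_{\pi_m,\psi}(n_Iz)\chi(z).
\end{equation}
If $G$ is $\GL_n$ or $\SO_{2l}$, $\pi$ is cuspidal, $I=\Delta\setminus\{\alpha_1\}$ and $m=1$, these sums are the Rankin--Selberg gamma factors of the twists by $\GL_1$, up to elementary factors (\cite[Proposition 2.16]{Ni14}, \cite[\S5]{HL}). In general \eqref{gamma} is a definition, and we do not claim that it comes from a zeta integral. We say that $\pi$ and $\pi'$ have \emph{the same $I$-twists up to degree $m_0$} if their sums \eqref{gamma} agree for all $m\leq m_0$ and all $\chi$.

\begin{thm}[The Converse Theorem]\label{converse}
There is an integer $m_0$, depending only on the root datum of $G$, such that the following holds for all $q$ and all irreducible $\psi$-generic representations $\pi,\pi'$ of $G(k)$.
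\begin{enumerate}
\item Let $G$ have connected center and not be a torus. If $\pi$ and $\pi'$ have the same $I$-twists up to degree $m_0$ for every maximal proper Frobenius-stable subset $I$ of $\Delta$, then $\pi\cong\pi'$.
\item Let $G$ be split $\SO_{2l}$, with $l\geq3$ and $q$ odd. If $\pi$ and $\pi'$ have the same central character, and the same $I$-twists up to degree $m_0$ for $I=\Delta\setminus\{\alpha_1\}$ and $I=\Delta\setminus\{\alpha_l\}$, then $\pi\cong\pi'$.
\end{enumerate}
\end{thm}

Here $\alpha_1=e_1-e_2$ and $\alpha_l=e_{l-1}+e_l$. The second cell in (2) is one on which the gamma factors of \cite{HL} see only the sum $\B_{\pi,\psi}+\B_{c\cdot\pi,\psi}$, and it is this cell that removes the ambiguity. For large $q$ we also obtain a statement which needs neither extension fields nor a condition on the center. Let $r$ be the absolute rank of $G$ and $\nu$ the number of positive roots.

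\begin{thm}\label{sampling}
There is a constant $q_0$, depending only on the root datum, such that for $q\geq q_0$ the group $G(k)$ has a subset $\Sigma$ of at most $\lceil 24r|W|^2\log q\rceil$ elements with the following property. If $\pi,\pi'$ are irreducible and $\psi$-generic, and $|\B_{\pi,\psi}(g)-\B_{\pi',\psi}(g)|<q^{-\nu/2}$ for all $g\in\Sigma$, then $\pi\cong\pi'$.
\end{thm}

We now explain the idea behind Theorem \ref{main}. Character sheaves reduce the problem to the principal series, where the Bessel function is the pairing, over the flag variety, of a Whittaker sheaf with a translate of its dual. For translates in the open cell the two sheaves are transversal, and purity follows. On the other cells they are not transversal, and this is the main difficulty. Our new idea is to let the translate move also in the lower unipotent subgroup $\bar U_I$ of the Levi subgroup. This restores transversality and produces a pure perverse sheaf on $C_I\times\bar U_I$ which is locally acyclic over $C_I$. By Artin's vanishing theorem, its restriction to $C_I$ lies in the highest degree that perversity allows. The decomposition theorem then splits this restriction off as a direct summand, so it inherits both purity and local acyclicity. The same splitting gives access to the rank and the monodromy through nearby cycles.

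Several ingredients come from earlier work. The relation between Bessel functions and Deligne--Lusztig characters is due to Curtis \cite{Cu93}. Cleanness of Whittaker sheaves is standard, and Whittaker averaging on $G$ is studied in \cite{BBM,BD}. Nearby cycles of Whittaker sheaves on the flag variety were considered by Campbell \cite{Ca17}. The rank $|W/W_I|$ is the one predicted by Rietsch's mirror construction \cite{Ri08}, whose $D$-module form over $\C$ was established by Chow \cite{Ch23}; we do not use these results. Reading a parameter from the monodromy at $0$ is Yun's idea, applied to $\GL_n$ in the appendix to \cite{NZ}.

The paper is organized as follows. Section \ref{groups} fixes notation and recalls the classification of generic representations. In Section \ref{bessel}, we construct a complex on $G$ whose trace function is the Bessel function. We prove purity in Section \ref{sec purity} and compute the rank and the monodromy in Section \ref{sec monodromy}. Theorems \ref{converse} and \ref{sampling} are proved in Section \ref{sec converse}.

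\section{The groups and representations}\label{groups}

Let $p$ be the characteristic of $k$. Fix a Borel subgroup $B=TU$ and its opposite $\bar B=T\bar U$, both defined over $k$. Roots, cocharacters and the Weyl group are taken over $\bar k$, and $r=\dim T$, $\nu=\dim U$. We write $\sigma_\alpha$ for the reflection in $\alpha\in\Delta$ and $|y|$ for the length of $y\in W$.

Let $\phi:U\to\mathbb{G}_a$ be a homomorphism over $k$ which is an isomorphism on each simple root subgroup and is trivial on the other root subgroups. It determines a Frobenius-stable pinning for which $\phi(u)=\sum_{\alpha\in\Delta}u_\alpha$. Let $\dot y$ be the Tits representative of $y\in W$ for this pinning. We fix a nontrivial character $\psi$ of $k$ and also write $\psi$ for the generic character $\psi\circ\phi$ of $U(k)$. Over $k_m$ we compose $\psi$ with the trace.

For $I\subseteq\Delta$, let $P_I=L_IN_I$ be the standard parabolic subgroup and $Z_I$ the reduced center of $L_I$. Put $U_I=U\cap L_I$, $\bar U_I=\bar U\cap L_I$ and $\nu_I=\dim U_I$, so that $d_I=\dim N_I=\nu-\nu_I$. Let $w_I=w_0w_{0,I}$ be the product of the longest elements of $W$ and $W_I$. It has length $d_I$, and
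\begin{equation}\label{opposite}
w_I\inv\bar Uw_I=\bar U_IN_I.
\end{equation}
Set $n_I=\dot w_I$ and $C_I=n_IZ_I$. Since $w_I$ maps $I$ into $\Delta$, \cite[Proposition 9.3.5]{Sp} gives
\begin{equation}\label{relevant}
\phi(nun\inv)=\phi(u)\qquad(n\in C_I,\ u\in U_I).
\end{equation}

An irreducible representation $\pi$ of $G(k)$ is $\psi$-generic if it contains a nonzero vector on which $U(k)$ acts by $\psi$. Such a vector is unique up to a scalar, and its normalized matrix coefficient is
\begin{equation}\label{def bessel}
\B_{\pi,\psi}(g)=q^{-\nu}\sum_{u\in U(k)}\psi(u)\inv\tr\pi(ug).
\end{equation}
For non-generic $\pi$ the right side is zero. The function $\B_{\pi,\psi}$ transforms by $\psi$ under $U(k)$ on both sides. It is supported on the double cosets $U(k)nU(k)$ with $n\in C_I(k)$ and $I$ Frobenius-stable (see \cite[\S8.1]{Car}). Such a double coset has $q^{\nu+d_I}$ elements.

By a \emph{pair} $(S,\theta)$ we mean a maximal torus $S$ over $k$ and a character $\theta$ of $S(k)$. Let $R_S^\theta$ be its Deligne--Lusztig character, and let $\epsilon_S=(-1)^{\mathrm{rk}_kG-\mathrm{rk}_kS}$. This sign is the product of the determinants of the Galois action of Frobenius on $X_*(T)$ and $X_*(S)$, so over $k_m$ it becomes $\epsilon_S^m$.

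\begin{prop}\label{DL}
For each pair $(S,\theta)$ there is an irreducible $\psi$-generic representation $\pi=\pi(S,\theta)$ such that
\begin{equation}\label{curtis}
\B_{\pi,\psi}(g)=\epsilon_Sq^{-\nu}\sum_{u\in U(k)}\psi(u)\inv R_S^\theta(ug).
\end{equation}
Every irreducible $\psi$-generic representation arises in this way, and
$$\dim\pi\leq q^{-\nu}(q-1)^{-r}|G(k)|.$$
If the center of $G$ is connected, then $\dim\pi\geq q^{-\nu}(q+1)^{-r}|G(k)|$, and two pairs give the same representation if and only if they are geometrically conjugate.
\end{prop}

\begin{proof}
Suppose first that the center is connected. By \cite[Theorem 10.7]{DL}, the irreducible generic representations correspond bijectively to the geometric conjugacy classes of pairs. The character attached to a class is
$$\sum\frac{\epsilon_SR_S^\theta}{\langle R_S^\theta,R_S^\theta\rangle},$$
summed over the $G(k)$-conjugacy classes of pairs in it. The characters $R_S^\theta$ of pairs which are not $G(k)$-conjugate are orthogonal. Hence $\epsilon_SR_S^\theta$ has exactly one generic constituent, of multiplicity one, and \eqref{curtis} follows from \eqref{def bessel}. Orthogonality also shows that the numbers $\langle R_S^\theta,R_S^\theta\rangle\inv$ add up to $1$. Thus $\dim\pi$ is a weighted mean of the numbers $q^{-\nu}|G(k)|/|S(k)|$, and $(q-1)^r\leq|S(k)|\leq(q+1)^r$.

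In general, choose a regular embedding $G\subseteq\tilde G$, so that $\tilde G$ has connected center and the same derived group. Extend $(S,\theta)$ to a pair $(\tilde S,\tilde\theta)$. Then $R_{\tilde S}^{\tilde\theta}$ restricts to $R_S^\theta$, and $|\tilde G(k)|/|\tilde S(k)|=|G(k)|/|S(k)|$. The two groups have the same $U$. So the restriction of $\tilde\pi=\pi(\tilde S,\tilde\theta)$ has exactly one $\psi$-generic constituent $\pi$, and $\B_{\pi,\psi}$ is the restriction of $\B_{\tilde\pi,\psi}$. Every irreducible $\psi$-generic representation of $G(k)$ occurs in some $\tilde\pi$. The remaining claims follow.
\end{proof}

For $\pi=\pi(S,\theta)$, let $\pi_m$ be the representation of $G(k_m)$ attached to $S$ and the composite of $\theta$ with the norm. It does not depend on the pair. This is clear when the center is connected. In general, two pairs for $\pi$ give representations $\tilde\pi$ which differ by a character of $\tilde G(k)/G(k)$, and this character can be absorbed in $\tilde\theta$.

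Fix a prime $\ell\neq p$, an isomorphism $\Ql\cong\C$, and a topological generator of the tame inertia group at $0\in\A^1_{\bar k}$. Monodromy eigenvalues always refer to this generator. Let $\hat T_0$ be the group of elements of finite order prime to $p$ in the dual torus $\mathrm{Hom}(X_*(T),\C^\times)$, and write $\mu(s)$ for the value of $s$ on a cocharacter $\mu$. Each $s\in\hat T_0$ determines a Kummer local system $\cL_s$ on $T_{\bar k}$, such that $\mu^*\cL_s$ has monodromy $\mu(s)$ for all $\mu$. We also regard $\cL_s$ as a local system on $\bar B$. A pair $(S,\theta)$ gives a Kummer local system $\cL_\theta$ on $S$ with trace function $\theta$. After conjugating $S$ to $T$ over $\bar k$, it becomes some $\cL_s$. The orbit $Ws$ is the \emph{parameter} of $\pi(S,\theta)$. Two pairs are geometrically conjugate if and only if they have the same parameter \cite[\S5]{DL}.

\section{Bessel functions}\label{bessel}

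In this section we lift the Bessel function to a complex of sheaves, and describe this complex by means of Whittaker sheaves.

We write $\cA(f(x))$ for the pullback of a complex $\cA$ by a morphism $f$, and $\int_Y\cdots\,dy$ for the derived direct image with compact support along the variable $y$. All our changes of variables are isomorphisms of varieties, so they give isomorphisms of complexes. Let $\cL_\psi$ be the Artin--Schreier sheaf with trace function $\psi$. For $u\in U$ we abbreviate $\cL_\psi(\phi(u))$ to $\cL_\psi(u)$.

\subsection{The Bessel complex}
Let $\pi=\pi(S,\theta)$. The variety of pairs $(g,xS)$ such that $x\inv gx$ is a regular element of $S$ is a finite \'etale covering of the regular semisimple locus of $G$. Push $\cL_\theta(x\inv gx)$ forward along this covering, and let $K$ be the intersection cohomology extension of the result to $G$, placed generically in degree $0$. We use two facts about $K$.
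\begin{enumerate}
\item[(K1)] The trace function of $K$ on $G(k)$ is $R_S^\theta$. This follows from the character formulas \cite[Theorem 4.2]{DL} and \cite[Theorem 8.5]{Lu85}, together with the equality of the two kinds of Green functions in them. That equality is due to Lusztig \cite[Theorem 1.14]{Lu90} for large $q$, and to Shoji \cite[Theorem 5.5]{Sh95} for all $p$ and $q$.
\item[(K2)] If $S=T$, then $K$ is the direct image of $\cL_\theta(x\inv gx)$ from the variety $\{(g,x\bar B):x\inv gx\in\bar B\}$ \cite[Proposition 4.5]{Lu84}.
\end{enumerate}
Multiply the Frobenius structure of $K$ by $\epsilon_S$, and define
$$\cJ(g)=\int_UK(ug)\otimes\cL_\psi\inv(u)\,du.$$
The construction of $K$ commutes with extension of $k$ and with conjugation of the pair. Thus (K1), \eqref{curtis} and the trace formula give the following.

\begin{prop}\label{trace}
The trace function of $\cJ$ on $G(k_m)$ is $q^{m\nu}\B_{\pi_m,\psi}$. Over $\bar k$, the isomorphism class of $\cJ$ depends only on the parameter $Ws$.
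\end{prop}

\subsection{Whittaker sheaves}
After a finite extension of $k$, every pair is conjugate to one with $S=T$, and every $s\in\hat T_0$ comes from such a pair. Until the end of Section \ref{sec monodromy} we therefore take $S=T$ and $\cL_\theta=\cL_s$, unless we say otherwise.

Let $X=G/\bar B$, and let $\Omega=U\bar B$, an affine open subset of $G$. Let $\cW=\cW_s$ be the extension by zero to $G$ of the local system
$$\cW(ub)=\cL_\psi(u)\otimes\cL_s(b)\qquad(u\in U,\ b\in\bar B).$$
Define $\cW^\vee=\cW_s^\vee$ in the same way from the inverse local system.

\begin{lemma}\label{vanishing}
Let $\phi'(u)=\sum_{\alpha\in J}u_\alpha$ for a subset $J\subseteq\Delta$. Let $\cA$ be a complex on $G_{\bar k}$ such that
$$\cA(ux\bar u)\cong\cL_\psi^{\pm1}(\phi'(u))\otimes\cA(x)\quad\text{on }U\times G\times\bar U.$$
If $y\in W$ and $y\inv\alpha<0$ for some $\alpha\in J$, then $\cA$ vanishes on $U\dot y\bar B$.
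\end{lemma}

\begin{proof}
Fix $x\in\dot yT$, let $u$ run over the root subgroup of $\alpha$, and take $\bar u=x\inv u\inv x$. We find that the constant complex $\cA_x$ on $\A^1$ is isomorphic to its tensor product with a nonconstant local system of rank one. Hence $\cA_x=0$.
\end{proof}

We call an extension by zero \emph{clean} if it agrees with the derived direct image. By smooth base change, Lemma \ref{vanishing} applies with $J=\Delta$ to the derived direct images of $\cW|_\Omega$ and $\cW^\vee|_\Omega$. So $\cW$ and $\cW^\vee$ are clean, and by the K\"unneth formula so is $\cW\boxtimes\cW^\vee$.

Identify $U$ with its open orbit in $X$, and let $\cP$ be the extension by zero to $G\times X$ of the sheaf $\cW(gv)\otimes\cL_\psi\inv(v)$ on $G\times U$. The pullback of $\cP$ to $G\times G$ is $\cW(gx)\otimes\cW^\vee(x)$.

\begin{prop}\label{coefficient}
We have
$$\cJ(g)\cong\int_X\cP(g,x)\,dx=\int_U\cW(gv)\otimes\cL_\psi\inv(v)\,dv.$$
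\end{prop}

\begin{proof}
By (K2), $\cJ$ is the direct image with compact support of $\cL_\psi\inv(u)\otimes\cL_s(x\inv ugx)$ from the variety
$$\{(g,u,x\bar B)\in G\times U\times X:x\inv ugx\in\bar B\}.$$
We first project to $G\times X$. A nonempty fiber is a coset of $U\cap x\bar Ux\inv$, and the second factor is constant on it. If $x\in U\dot y\bar B$ with $y\neq1$, this group is $U$-conjugate to $U\cap y\bar Uy\inv$, on which $\phi$ is a nonzero linear form in the root coordinates. The cohomology of such a fiber vanishes. If $x=v\in U$, the equation $v\inv ugv=b$ reads $gv=(u\inv v)b$. It is solvable exactly when $gv\in\Omega$, and then $u$ and $b$ are regular functions of $(g,v)$. On this locus $\cL_\psi\inv(u)\otimes\cL_s(b)\cong\cW(gv)\otimes\cL_\psi\inv(v)$. The direct image on $G\times X$ is therefore $\cP$.
\end{proof}

\subsection{Intertwining operators}
Here we work over $\bar k$. For $\alpha\in\Delta$, let $x_{-\alpha}(t)$ parametrize the root subgroup of $-\alpha$, and put
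$$(\mathrm{M}_\alpha\cA)(x)=\int_{\A^1}\cA(x\,x_{-\alpha}(t)\dot\sigma_\alpha)\,dt.$$

\begin{lemma}\label{intertwine}
\begin{enumerate}
\item $\mathrm{M}_\alpha\cW_s\cong\cW_{\sigma_\alpha s}[-1]$ and $\mathrm{M}_\alpha\cW_s^\vee\cong\cW^\vee_{\sigma_\alpha s}[-1]$.
\item If $n$ is any representative of $z\in W$, then $\int_{\bar U\cap zUz\inv}\cW_s(\bar un)\,d\bar u$ is one-dimensional and lies in degree $|z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cA=\mathrm{M}_\alpha\cW_s$. For $b\in\bar B$ we have $b\,x_{-\alpha}(t)\dot\sigma_\alpha=x_{-\alpha}(t')\dot\sigma_\alpha b'$, where $t\mapsto t'$ is an affine automorphism and the torus part of $b'$ is the $\sigma_\alpha$-conjugate of that of $b$. Hence
$$\cA(uxb)\cong\cL_\psi(u)\otimes\cA(x)\otimes\cL_{\sigma_\alpha s}(b).$$
By Lemma \ref{vanishing}, $\cA\cong\cW_{\sigma_\alpha s}\otimes\cA_1$, where $\cA_1$ is the stalk at the identity. We have $\dot\sigma_\alpha\notin\Omega$, and for $t\neq0$ the following identity holds in $\SL_2$:
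$$\begin{pmatrix}1&0\\t&1\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}=\begin{pmatrix}1&t\inv\\0&1\end{pmatrix}\begin{pmatrix}t\inv&0\\-1&t\end{pmatrix}.$$
Thus $\cA_1\cong R\Gamma_c(\Gm,\cL_\psi\otimes(\alpha^\vee)^*\cL_s)$. This is the cohomology of a Gauss sum. It is one-dimensional and lies in degree $1$, whether or not $(\alpha^\vee)^*\cL_s$ is trivial \cite[Sommes trig., \S4]{De77}. Replacing $(\psi,s)$ by $(\psi\inv,s\inv)$ gives the statement for $\cW_s^\vee$.

For (2), the choice of $n$ is immaterial by $T$-equivariance. If $z=\sigma_{\beta_1}\cdots\sigma_{\beta_j}$ is a reduced expression, the products $x_{-\beta_1}(t_1)\dot\sigma_{\beta_1}\cdots x_{-\beta_j}(t_j)\dot\sigma_{\beta_j}$ identify $\A^j$ with $(\bar U\cap zUz\inv)\dot z$. So the complex in (2) is the stalk at $1$ of $\mathrm{M}_{\beta_1}\cdots\mathrm{M}_{\beta_j}\cW_s\cong\cW_{zs}[-j]$.
\end{proof}

\section{Purity}\label{sec purity}

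In this section we show that the restriction of $\cJ$ to $C_I$ is a pure lisse sheaf in a single degree. Fix $I$, and abbreviate $C=C_I$, $N=N_I$, $V=\bar U_I$, $w=w_I$ and $d=d_I$.

Let $R=\{(n,u)\in C\times N:nu\in\Omega\}$. It is a smooth affine variety of dimension $\dim C+d$. For $(n,u)\in R$, write $nu=u_1t\bar u$ with $u_1\in U$, $t\in T$ and $\bar u\in\bar U$, and put $f(n,u)=\phi(u_1)-\phi(u)$ and $\tau(n,u)=t$. Up to conventions, $(R,f,\tau)$ is the geometric crystal of \cite{BK07,CGZ}. The direct image with compact support of $\cL_\psi(f)\otimes\cL_s(\tau)$ under $R\to C$ is
\begin{equation}\label{def E}
\cE(n)=\int_N\cW(nu)\otimes\cL_\psi\inv(u)\,du.
\end{equation}
For $g\in C$, the last integrand in Proposition \ref{coefficient} is invariant under left translation of $v$ by $U_I$, by \eqref{relevant}. Since $U=U_IN$, we obtain
\begin{equation}\label{J and E}
\cJ|_C\cong\cE[-2\nu_I](-\nu_I).
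\end{equation}

The next lemma is the transversality statement on which the paper rests. It is here that the extra variable $v\in V$ is needed.

\begin{lemma}\label{transversal}
Let $D=U\times N\times\bar B\times V\times G$. For every $n\in C(\bar k)$, the morphism
$$\kappa_n:D\to G\times G,\qquad(u,u',b,v,x)\mapsto(unvxb,\,u'x),$$
is smooth. Consequently the morphism $\kappa:C\times D\to C\times G\times G$ over $C$ with fibers $\kappa_n$ is smooth.
\end{lemma}

\begin{proof}
Put $U'=w\inv Uw$ and $\bar U'=w\inv\bar Uw$. By \eqref{opposite} we may use the coordinates $u_1=n\inv un\in U'$, $u_2=v(u')\inv\in\bar U'$, $b$ and $x'=u'x$ on $D$. The morphism becomes
$$(u_1,u_2,b,x')\mapsto(nu_1u_2x'b,\,x').$$
It suffices to show that, for fixed $x'$, the map $(u_1,u_2,b)\mapsto u_1u_2x'b$ has surjective differential. By equivariance we may take $u_1=b=1$. After right translation to the identity, the image of the differential is
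$$\Lie U'+\Lie\bar U'+\Lie B'',\qquad\text{where }B''=(u_2x')\bar B(u_2x')\inv.$$
By the Bruhat decomposition, the Borel subgroup $B''$ contains a $U'$-conjugate of $T$. Hence $\Lie U'+\Lie B''$ contains $\Lie(TU')$, and the image is all of $\Lie G$.
\end{proof}

Let $e=\dim C+\nu_I+\nu$, and define a complex on $C\times V$ by $\cF(n,v)=\cJ(nv)[e]$.

\begin{prop}\label{F}
The complex $\cF$ is perverse, pure of weight $e$, and locally acyclic over $C$.
\end{prop}

\begin{proof}
Let $\cP'=\cP(nv,x)$, a sheaf on $C\times V\times X$. It is the extension by zero of a local system of rank one and weight $0$ on the open subset
$$Y=\{(n,v,u)\in C\times V\times U:nvu\in\Omega\},$$
which is smooth and affine of dimension $e$. On $C\times D$ we have
$$\cW(unvxb)\otimes\cW^\vee(u'x)\cong\cL_\psi(u)\otimes\cL_\psi\inv(u')\otimes\cL_s(b)\otimes\cW(nvx)\otimes\cW^\vee(x).$$
Thus the pullback of $\cP'$ along the smooth surjection $C\times D\to C\times V\times X$ differs from $\kappa^*(\Ql\boxtimes\cW\boxtimes\cW^\vee)$ by a local system of rank one. The sheaf $\Ql\boxtimes\cW\boxtimes\cW^\vee$ is clean. Being a constant family, it is locally acyclic over $C$ \cite[Th.\ finitude, 2.16]{De77}. Both properties are local for the smooth topology and are preserved by tensoring with a local system. By Lemma \ref{transversal}, $\cP'$ is clean and locally acyclic over $C$.

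By Proposition \ref{coefficient}, $\cF$ is the direct image of $\cP'[e]$ under a proper map. It is therefore locally acyclic over $C$. Let $\rho:Y\to C\times V$ be the projection. Cleanness gives
$$\cF\cong R\rho_!(\cP'|_Y[e])\cong R\rho_*(\cP'|_Y[e]).$$
As $\rho$ is affine, the first complex lies in ${}^pD^{\geq0}$ and the second in ${}^pD^{\leq0}$ \cite[4.1.1, 4.1.2]{BBD}. The first has weights $\leq e$ and the second has weights $\geq e$ \cite[5.1.14]{BBD}.
\end{proof}

Let $i:C\to C\times V$ be the closed embedding $n\mapsto(n,1)$.

\begin{prop}\label{summand}
The complex $i^*\cF$ is perverse and pure of weight $e$. Over $\bar k$, the complex $i_*i^*\cF$ is a direct summand of $\cF$.
\end{prop}

\begin{proof}
Since $\cF$ is perverse, $i^*\cF\in{}^pD^{\leq0}$. On the other hand, \eqref{J and E} gives
\begin{equation}\label{iF}
i^*\cF\cong\cE[\dim C+d](-\nu_I).
\end{equation}
This is the direct image with compact support of a perverse sheaf under the affine morphism $R\to C$, so it lies in ${}^pD^{\geq0}$. Thus $i^*\cF$ is perverse.

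Let $j$ be the open complement of $i$. The cone of $\cF\to i_*i^*\cF$ is $j_!j^*\cF[1]$, which lies in ${}^pD^{\leq-1}$. Hence $i_*i^*\cF$ is a perverse quotient of $\cF$, and it is pure of weight $e$ \cite[5.3.1]{BBD}.

Over $\bar k$, the pure perverse sheaf $\cF$ is semisimple \cite[5.3.8]{BBD}. Write $\cF=\cF'\oplus\cF''$, where $\cF'$ is supported on $i(C)$ and no simple summand of $\cF''$ is. Then $i^*\cF''\in{}^pD^{\leq-1}$ \cite[1.4.24]{BBD}. But $i^*\cF''$ is a summand of the perverse sheaf $i^*\cF$, so it is zero. Therefore $\cF'\cong i_*i^*\cF$.
\end{proof}

\begin{thm}\label{purity}
Let $\pi=\pi(S,\theta)$ for an arbitrary pair, and let $I$ be Frobenius-stable. Then $\cJ|_{C_I}$ is concentrated in degree $\nu+\nu_I$, and
$$\cK_{\pi,I}=\mathcal{H}^{\nu+\nu_I}(\cJ|_{C_I})(\nu_I)$$
is lisse and pure of weight $d_I$. It satisfies Theorem \ref{main}(1).
\end{thm}

\begin{proof}
Concentration, lisseness and purity can be checked after a finite extension of $k$, so for these we may assume $S=T$. By Propositions \ref{F} and \ref{summand}, $i_*i^*\cF$ is locally acyclic over $C$. Thus $i^*\cF$ is locally acyclic for the identity map of $C$, which means that its cohomology sheaves are lisse. Being perverse, it is concentrated in degree $-\dim C$. By \eqref{J and E} and \eqref{iF},
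\begin{equation}\label{K and E}
\cK_{\pi,I}\cong\cE[d]
\end{equation}
is a lisse sheaf, pure of weight $e-2\nu_I-\dim C=d$. The trace identity follows from Proposition \ref{trace}, since $\nu-\nu_I=d$.
\end{proof}

\section{Rank and monodromy}\label{sec monodromy}

In this section we work over $\bar k$. Write $\cK_s$ for the sheaf \eqref{K and E}. By Proposition \ref{trace},
\begin{equation}\label{symmetry}
\cK_{ys}\cong\cK_s\qquad(y\in W).
\end{equation}
Fix $n\in C(\bar k)$ and an $I$-negative cocharacter $\lambda$, for instance minus the sum of the coroots of the roots of $N$. The stabilizer of $\lambda$ in $W$ is $W_I$. Let $H_s$ be the representation of the inertia group at $a=0$ defined by $\cK_s(n\lambda(a))$. We first bound $H_s$ from above, and then show that the bound is attained.

We write $\Psi$ for nearby cycles at $a=0$, with their action of inertia. This functor commutes with smooth pullback, with proper direct image, and with tensoring by a local system that extends over $a=0$. It also satisfies the K\"unneth formula \cite[Th\'eor\`eme 4.7]{Il94}.

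\subsection{The upper bound}
Put $\cV_s(a,x)=\cW_s^\vee(\lambda(a)\inv x)$ on $\Gm\times G$, and $\Xi_s=\Psi(\cV_s)$. The function
$$\phi_a(u)=\phi(\lambda(a)\inv u\lambda(a))=\sum_{\alpha\in\Delta}a^{-\langle\alpha,\lambda\rangle}u_\alpha$$
is regular on $\A^1\times U$, and $\phi_0(u)=\sum_{\alpha\in I}u_\alpha$. For $u\in U$ and $b\in\bar B$ we have
\begin{equation}\label{equiv V}
\cV_s(a,uxb)\cong\cL_\psi\inv(\phi_a(u))\otimes\cV_s(a,x)\otimes\cL_s\inv(b).
\end{equation}
Hence, compatibly with inertia,
\begin{equation}\label{equiv Xi}
\Xi_s(uxb)\cong\cL_\psi\inv(\phi_0(u))\otimes\Xi_s(x)\otimes\cL_s\inv(b).
\end{equation}
Let ${}^IW=\{y\in W:y\inv\alpha>0\text{ for all }\alpha\in I\}$, the set of shortest representatives of $W_I\backslash W$. The map $y\mapsto y\inv\lambda$ is a bijection from ${}^IW$ to $W\lambda$.

\begin{lemma}\label{stalks}
If $y\notin{}^IW$, then $\Xi_s$ vanishes on $U\dot y\bar B$. If $y\in{}^IW$, then the stalk $(\Xi_s)_{\dot y}$ is one-dimensional and lies in degree $|y|$, and inertia acts on it tamely with eigenvalue $(y\inv\lambda)(s)$.
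\end{lemma}

\begin{proof}
The first claim follows from \eqref{equiv Xi} and Lemma \ref{vanishing}.

Next we show that $\Psi(\mathrm{M}_\alpha\cV_s)\cong\mathrm{M}_\alpha\Xi_s$. Let $Q=\bar B\cup\bar B\dot\sigma_\alpha\bar B$, so that $t\mapsto x_{-\alpha}(t)\dot\sigma_\alpha\bar B$ embeds $\A^1$ in the projective line $Q/\bar B$. Let $\cA$ be the extension by zero of $\cV_s(a,x\,x_{-\alpha}(t)\dot\sigma_\alpha)$ to $\Gm\times G\times Q/\bar B$. By \eqref{equiv V}, its pullback to $\Gm\times G\times Q$ is $\cV_s(a,xh)\otimes\mathcal{D}(h)$, where $\mathcal{D}$ is a sheaf on $Q$ which vanishes on $\bar B$. In the coordinates $(xh,h)$ this is an external product. By the K\"unneth formula, $\Psi\cA$ vanishes over the point at infinity of $Q/\bar B$. Over $\A^1$ it is $\Xi_s(x\,x_{-\alpha}(t)\dot\sigma_\alpha)$, by smooth base change. Taking the direct image along $Q/\bar B$ gives the assertion. With Lemma \ref{intertwine}(1), it follows that
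\begin{equation}\label{M Xi}
\mathrm{M}_\alpha\Xi_{\sigma_\alpha s}\cong\Xi_s[-1],
\end{equation}
compatibly with inertia.

We prove the second claim for all $s$ by induction on $|y|$. We have $\cV_s(a,1)=\cL_s(\lambda(a))$. By \eqref{equiv V}, the restriction of $\cV_s$ to $\Gm\times\Omega$ is the tensor product of $\lambda^*\cL_s$ with a local system on $\A^1\times\Omega$. This settles the case $y=1$.

Let $y\in{}^IW$ with $y\neq1$, and choose $\alpha\in\Delta$ with $y\alpha<0$. Then $y'=y\sigma_\alpha$ lies in ${}^IW$ and has length $|y|-1$. The root $\beta=-y\alpha$ is positive, and $\beta\notin I$ because $y\inv\beta<0$. So $\phi_0$ vanishes on the root subgroup of $\beta$, which consists of the elements $\dot yx_{-\alpha}(t)\dot y\inv$. By \eqref{equiv Xi}, the integrand which computes the stalk of $\mathrm{M}_\alpha\Xi_{\sigma_\alpha s}$ at $\dot y$ is constant on $\A^1$. Thus \eqref{M Xi} gives
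$$(\Xi_s)_{\dot y}[-1]\cong(\Xi_{\sigma_\alpha s})_{\dot y'}[-2].$$
Since $((y')\inv\lambda)(\sigma_\alpha s)=(y\inv\lambda)(s)$, the induction is complete.
\end{proof}

\begin{prop}\label{upper}
The representation $H_s$ is tame, and its eigenvalues form a submultiset of $\{\mu(s):\mu\in W\lambda\}$.
\end{prop}

\begin{proof}
On $\Gm\times V\times X$, put $\cQ(a,v,x)=\cP(n\lambda(a)v,\lambda(a)\inv x)$. By Proposition \ref{coefficient},
$$\cJ(n\lambda(a)v)\cong\int_X\cQ(a,v,x)\,dx.$$
Let $\cN$ be the restriction of $\Psi\cQ$ to $\{1\}\times X$. Since $X$ is proper, the stalk of $\Psi(\cJ(n\lambda(a)v))$ at $v=1$ is $R\Gamma(X,\cN)$. Pull back the splitting of Proposition \ref{summand} to $\Gm\times V$, apply $\Psi$, and take the stalk at $v=1$. We see that $H_s$ is a direct summand of $H^{\nu+\nu_I}(X,\cN)$, as a representation of inertia.

We now compute $\cN$. As $\lambda(a)$ commutes with $V$, the pullback of $\cQ$ to $\Gm\times V\times G$ is $\cW(nvx)\otimes\cV_s(a,x)$. By \eqref{equiv V}, its further pullback to $\Gm\times D$ is
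$$\kappa_n^*(\cW\boxtimes\cV_s)\otimes\cL_\psi\inv(u)\otimes\cL_\psi(\phi_a(u'))\otimes\cL_s\inv(b).$$
The last three factors are lisse on $\A^1\times D$, and $\kappa_n$ is smooth by Lemma \ref{transversal}. By the K\"unneth formula, the pullback of $\Psi\cQ$ to $D$ is therefore
$$\kappa_n^*(\cW\boxtimes\Xi_s)\otimes\cL_\psi\inv(u)\otimes\cL_\psi(\phi_0(u'))\otimes\cL_s\inv(b).$$
Setting $u=u'=b=v=1$, we find that the pullback of $\cN$ to $G$ is $\cW(nx)\otimes\Xi_s(x)$, with inertia acting on the second factor.

Stratify $X$ by the orbits $X_y=U\dot y\bar B/\bar B$. By Lemma \ref{stalks}, only those with $y\in{}^IW$ contribute. For such $y$, put $N_y=N\cap yUy\inv$. Then $(u_1,u_2)\mapsto u_1u_2\dot y\bar B$ identifies $U_I\times N_y$ with $X_y$. By \eqref{relevant} and \eqref{equiv Xi},
$$\cW(nu_1u_2\dot y)\otimes\Xi_s(u_1u_2\dot y)\cong\cW(nu_2\dot y)\otimes(\Xi_s)_{\dot y}.$$
Since $V\cap yUy\inv$ is trivial, \eqref{opposite} shows that $nN_yn\inv=\bar U\cap zUz\inv$, where $z=wy$. Hence
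$$R\Gamma_c(X_y,\cN)\cong(\Xi_s)_{\dot y}[-2\nu_I]\otimes\int_{\bar U\cap zUz\inv}\cW(\bar un\dot y)\,d\bar u.$$
By Lemmas \ref{intertwine}(2) and \ref{stalks}, this is one-dimensional, and inertia acts tamely with eigenvalue $(y\inv\lambda)(s)$. The composition factors of $H^*(X,\cN)$, and so those of $H_s$, form a submultiset of these characters. Wild inertia acts on $H_s$ unipotently and through a finite group, hence trivially.
\end{proof}

\subsection{The lower bound}
Let $R_n\subseteq N$ be the fiber of $R$ over $n$.

\begin{lemma}\label{occurs}
For every $\mu\in W\lambda$, the number $\mu(s)$ is an eigenvalue of $H_s$.
\end{lemma}

\begin{proof}
By \eqref{symmetry}, it is enough to treat $\mu=\lambda$ for all $s$. Define a complex on $\A^1$ by
$$\cE'(a)=\int_{R_n}\cW(nu)\otimes\cL_\psi\inv(\phi_a(u))\,du.$$
The substitution $u\mapsto\lambda(a)\inv u\lambda(a)$ in \eqref{def E} gives $\cK_s(n\lambda(a))\cong\lambda^*\cL_s\otimes\cE'[d]$ on $\Gm$. At $a=0$ the function $\phi_0$ vanishes on $N$, and $nNn\inv=\bar U\cap wUw\inv$. By Lemma \ref{intertwine}(2), the stalk $\cE'_0$ is one-dimensional and lies in degree $d$. Thus $\cE'[d]$ is a sheaf on $\A^1$, lisse on $\Gm$, with nonzero stalk at $0$. Since $R_n$ is smooth and affine, $\cE'[d+1]\in{}^pD^{\geq0}$. So this sheaf has no nonzero section supported at $0$, and its stalk at $0$ injects into the inertia invariants of its generic stalk. Tensoring with $\lambda^*\cL_s$ gives the claim.
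\end{proof}

\begin{lemma}\label{euler}
The dimension of $H_s$ does not depend on $s\in\hat T_0$.
\end{lemma}

\begin{proof}
By \eqref{K and E}, this dimension is $(-1)^d\chi_c(R_n,\cL_\psi(f)\otimes\cL_s(\tau))$. Let $h\geq1$ be prime to $p$. Pull back the Artin--Schreier covering by $f$, and the $h$-th power isogeny of $T$ by $\tau$. Their fiber product $\tilde R\to R_n$ is a torsor under the finite group $k\times T[h]$. If $t\in T[h]$ is not $1$, then the prime-to-$p$ part of any element $(x,t)$ of this group has no fixed point on $\tilde R$. By \cite[Theorem 3.2]{DL}, $(x,t)$ has trace zero on $\sum_j(-1)^jH_c^j(\tilde R,\Ql)$. The multiplicity of a character of $k\times T[h]$ in this virtual representation therefore depends only on its restriction to $k$. So the Euler characteristic above is the same for all $s$ with $s^h=1$, and $h$ is arbitrary.
\end{proof}

\begin{thm}\label{monodromy}
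The sheaf $\cK_s$ has rank $|W/W_I|$. The representation $H_s$ is tame, and its multiset of eigenvalues is $\{\mu(s):\mu\in W\lambda\}$.
\end{thm}

\begin{proof}
The group $\hat T_0$ is Zariski dense in the dual torus. So there is $s_0\in\hat T_0$ for which the numbers $\mu(s_0)$, $\mu\in W\lambda$, are distinct. By Lemmas \ref{occurs} and \ref{euler},
$$\dim H_s=\dim H_{s_0}\geq|W/W_I|.$$
Hence the submultiset in Proposition \ref{upper} is the whole multiset. Finally, $\dim H_s$ is the rank of $\cK_s$ at $n$, and $n$ was arbitrary.
\end{proof}

Over $\bar k$, the sheaf $\cK_{\pi,I}$ is isomorphic to $\cK_s$, where $Ws$ is the parameter of $\pi$. Theorem \ref{main} is thus proved.

\begin{proof}[Proof of Corollary \ref{weil}]
By Theorem \ref{main}, there are $|W/W_I|$ complex numbers $\zeta_j$ of absolute value $1$ such that $q^{md_I/2}\B_{\pi_m,\psi}(n)=(-1)^{d_I}\sum_j\zeta_j^m$ for all $m$. This gives the bound. By simultaneous approximation, there are arbitrarily large $m$ for which all the $\zeta_j^m$ are as close to $1$ as we wish. This gives the upper limit.
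\end{proof}

\section{The converse theorem}\label{sec converse}

In this section we prove Theorems \ref{converse} and \ref{sampling}. Let $\pi$ and $\pi'$ be irreducible $\psi$-generic representations of $G(k)$, with parameters $Ws$ and $Ws'$.

\subsection{Twists by characters}
The following proposition describes what a single cell detects.

\begin{prop}\label{one cell}
There is an integer $m_0$, depending only on the root datum, with the following property. Suppose that $I$ is Frobenius-stable, and that $\pi$ and $\pi'$ have the same $I$-twists up to degree $m_0$. Then the multisets $\{(y\lambda)(s):y\in W\}$ and $\{(y\lambda)(s'):y\in W\}$ are equal for every cocharacter $\lambda$ of $Z_I$.
\end{prop}

\begin{proof}
By Fourier inversion, the numbers
$$A_m=q^{2md_I}\sum_{n\in C_I(k_m)}|\B_{\pi_m,\psi}(n)-\B_{\pi'_m,\psi}(n)|^2$$
vanish for $m\leq m_0$. Replacing $(\theta,\psi)$ by $(\theta\inv,\psi\inv)$ turns $\cK_{\pi,I}$ into a sheaf $\bar\cK_{\pi,I}$ with the complex conjugate trace function. By the trace formula, $A_m$ is a signed sum of the traces of $\Fr^m$ on the groups
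$$H_c^j(C_{I,\bar k},\cK_{\sigma,I}\otimes\bar\cK_{\sigma',I}),\qquad\sigma,\sigma'\in\{\pi,\pi'\},\quad j\geq0.$$
By \eqref{K and E} and the K\"unneth formula, these are the cohomology groups with compact support of the affine variety $R\times_{C_I}R$. The coefficients are the product of an Artin--Schreier sheaf and Kummer sheaves, pulled back by the functions $f$ and $\tau$ on the two factors. Up to nilpotents, this variety and these functions come by base change from the pinned Chevalley group over $\Z$. So they are given by polynomials whose number, degrees and number of variables depend only on the root datum. Katz \cite[Theorem 12]{Ka01} bounds the sum of the Betti numbers of such a sheaf in terms of these quantities alone. Let $m_0$ be four times the largest of the resulting bounds, as $I$ varies. Then $A_m=\sum_jc_j\beta_j^m$ with at most $m_0$ distinct nonzero numbers $\beta_j$. By Vandermonde's determinant, $A_m=0$ for all $m$.

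By the Chebotarev density theorem, $\cK_{\pi,I}$ and $\cK_{\pi',I}$ have isomorphic semisimplifications on the component of $C_I$ containing $n_I$. Theorem \ref{main}(3) now gives the claim when $\lambda$ is $I$-negative. Finally, let $h\geq1$ satisfy $s^h=(s')^h=1$, and let $\lambda_0$ be $I$-negative. For any cocharacter $\lambda$ of $Z_I$ and large $j$, the cocharacter $\lambda+jh\lambda_0$ is $I$-negative and gives the same multisets as $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
(1) Since the center is connected, the quotient of $X^*(T)$ by the root lattice has no torsion prime to $p$. Hence there are elements $\varpi_\alpha\in X_*(T)[1/p]$ with $\langle\beta,\varpi_\alpha\rangle=\delta_{\alpha\beta}$ for $\alpha,\beta\in\Delta$. The lattice $\Lambda=X_*(T)+\sum_\alpha\Z\varpi_\alpha$ is $W$-stable and equals $\Lambda^W\oplus\bigoplus_\alpha\Z\varpi_\alpha$. By the usual induction on the dominance order, the algebra $\C[\Lambda]^W$ is generated by the sums $\sum_{y\in W}[y\lambda]$, where $\lambda$ lies in $\Lambda^W$ or is one of the $\varpi_\alpha$.

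Let $h$ be prime to $p$ with $s^h=(s')^h=1$. Then $s$ and $s'$ extend uniquely to characters of $\Lambda$ of order dividing $h$. Each $\lambda$ in the above list is orthogonal to some maximal proper Frobenius-stable subset $I$. For a suitable power $p^j\equiv1\pmod h$, the multiple $p^j\lambda$ is a cocharacter of $Z_I$. By Proposition \ref{one cell}, $s$ and $s'$ agree on all the generators of $\C[\Lambda]^W$. They are therefore $W$-conjugate, and $\pi\cong\pi'$ by Proposition \ref{DL}.

(2) Write $s=(s_1,\dots,s_l)$ and $s^c=(s_1,\dots,s_{l-1},s_l\inv)$. Proposition \ref{one cell} with $\lambda=e_1$ shows that $s$ and $s'$ have the same multiset $\{s_i^{\pm1}\}$. Thus $s'\in Ws$ or $s'\in Ws^c$. Now take $\lambda=e_1+\dots+e_l$, for which
$$\sum_{\mu\in W\lambda}\mu(s)-\sum_{\mu\in W\lambda}\mu(s^c)=\prod_{i=1}^l(s_i-s_i\inv).$$
If $s'\in Ws^c$, the left side is zero by Proposition \ref{one cell}. Then some $s_i$ equals $\pm1$, and so $Ws^c=Ws$. In either case $Ws'=Ws$.

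It remains to use the central character. Let $\tilde G=\mathrm{GSO}_{2l}$, with center $\Gm$ and similitude character $\eta$. Choose irreducible generic representations $\tilde\pi$ and $\tilde\pi'$ of $\tilde G(k)$ containing $\pi$ and $\pi'$. After a conjugation by $W$, their Kummer local systems agree on $T$. So they differ by $\eta^*\cL$ for a Kummer local system $\cL$ on $\Gm$. On the center $\eta(z)=z^2$. Hence $\cL^2$ corresponds to the ratio of the central characters of $\tilde\pi'$ and $\tilde\pi$. This character of $k^\times$ is trivial at $-1$, so its order divides $(q-1)/2$. It follows that $\cL^{q-1}$ is trivial, that is, $\cL$ comes from a character $\chi$ of $k^\times$. By Proposition \ref{DL}, $\tilde\pi'\cong\tilde\pi\otimes(\chi\circ\eta)$. Thus $\tilde\pi$ and $\tilde\pi'$ have the same restriction to $\SO_{2l}(k)$. This restriction has only one $\psi$-generic constituent, so $\pi\cong\pi'$.
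\end{proof}

\subsection{The open cell}
The Weil bound on the smaller cells shows that they are negligible in the orthogonality relations. This is all that the last proof needs.

\begin{proof}[Proof of Theorem \ref{sampling}]
We may assume $r\geq1$. Implied constants below depend only on the root datum. Let $\pi\not\cong\pi'$, and for $n\in C_I(k)$ put
$$b(n)=q^{d_I/2}\bigl(\B_{\pi,\psi}(n)-\B_{\pi',\psi}(n)\bigr).$$
By Corollary \ref{weil}, $|b(n)|\leq2|W|$. Schur orthogonality and Proposition \ref{DL} give
$$\sum_I\sum_{n\in C_I(k)}|b(n)|^2=q^{-\nu}|G(k)|\left(\frac1{\dim\pi}+\frac1{\dim\pi'}\right)\geq2(q-1)^r,$$
where $I$ runs over the Frobenius-stable subsets of $\Delta$. We have $|C_\emptyset(k)|\leq(q+1)^r$, and $|C_I(k)|=O(q^{r-1})$ for $I\neq\emptyset$. So for $q\geq q_0$ the mean of $|b|^2$ over $C_\emptyset(k)$ is at least $3/2$. Let $\delta$ be the proportion of the points of $C_\emptyset(k)$ at which $|b|\geq1$. Then $3/2\leq1+4|W|^2\delta$, that is, $\delta\geq1/(8|W|^2)$.

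Bessel functions of distinct representations are linearly independent. Hence, after enlarging $q_0$, there are at most $\sum_I|C_I(k)|\leq2q^r$ irreducible $\psi$-generic representations, and at most $2q^{2r}$ unordered pairs of them. Choose $M=\lceil24r|W|^2\log q\rceil$ points of $C_\emptyset(k)$ independently and uniformly. For a given pair, the probability that $|b|<1$ at all of these points is at most $\exp(-M\delta)\leq q^{-3r}$. Since $2q^{2r}q^{-3r}<1$ for $q\geq3$, some choice of points separates every pair. We take it as $\Sigma$.
\end{proof}

\end{document}
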